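# A short proof of the Breuil–Buzzard–Emerton conjecture for slopes less than three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime. We give a short proof that a two-dimensional crystalline representation of $\mathrm{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$ of even weight and non-integral slope less than three has irreducible reduction modulo $p$. The proof uses a single identity for the Hecke operator. It needs no computer calculation, and it includes $p=3$.

## 1. Introduction

Let $p$ be an odd prime, and normalise the valuation by $v(p)=1$. For $r\ge 0$ and $a\in\overline{\mathbb Q}_p$ with $v(a)>0$, let $V_{r+2,a}$ be the usual irreducible crystalline representation with Hodge–Tate weights $0,r+1$ and Frobenius polynomial $X^2-aX+p^{r+1}$. Let $\overline V_{r+2,a}$ be its semisimplified reduction, with coefficients in $\mathbb F=\overline{\mathbb F}_p$.

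Breuil, Buzzard and Emerton conjectured that $\overline V_{r+2,a}$ is irreducible whenever $r$ is even and $v(a)\notin\mathbb Z$ [BG2, Conjecture 4.1.1]. We prove the following case.

**Theorem.** *Let $p$ be odd, let $r\ge0$ be even, and suppose that $0<v(a)<3$ and $v(a)\notin\mathbb Z$. Then $\overline V_{r+2,a}$ is irreducible.*

### Previous results

The range $0<v(a)<1$ is due to Buzzard and Gee [BG1]. The range $1<v(a)<3$ is the main theorem of Arsovski [A1, Theorems 5 and 6]. His proof treats many congruence classes of $r$ separately and uses computer algebra. For $2<v(a)<3$ it sets $p=3$ aside, apart from two small weights.

Bhattacharya and Ghate [BhG] computed the reductions for slopes in $(1,2)$, under a condition at slope $3/2$. Nagel and Pande [NP] did so for slopes in $(2,3)$, for $p\ge5$ and most congruence classes of $r$. Extending [A2], Bhattacharya, Ghate and Vangala [BGV] proved the conjecture for slopes less than $p-2$, under restrictions on $r$. For slopes in $(2,3)$ their result omits $p=3$ and some classes with $r\equiv2\pmod{p-1}$. All these proofs eliminate Jordan–Hölder factors of $\mathrm{Sym}^r\mathbb F^2$ by constructing explicit elements of the image of $T-a$.

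By a different method, Liu, Truong, Xiao and Zhao [LTXZ] treat all slopes when $p\ge11$ and the reducible residual representation is very generic. They deduce this from their proof of the ghost conjecture. See [W] for non-generic cases of the ghost conjecture.

### What is new

The contribution is the proof, which covers all odd primes and all even weights. It has three ingredients.

1. We rescale the monomial $x^jy^{r-j}$ by $p^{j/2}$. The resulting vectors $e_j$ become Iwahori eigenvectors after reduction.
2. We sum over a non-split torus. This turns the relation $T=a$ into one identity, (3) below, whose $(i,j)$ coefficient is divisible by $p^{(i+j)/2}$.
3. By parity, only odd indices matter. For slopes below three, this leaves the indices $1$ and $3$.

Slopes below two then need no further calculation. Slopes between two and three need one elementary lemma about three matrix entries. The submodule structure of $\mathrm{Sym}^r\mathbb F^2$ is never used.

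We do not identify which irreducible representation occurs, and we do not treat the supplementary partial results of [A1] on slope one and on slopes above three.

The use of the local Langlands correspondence follows Breuil and [BG1]. The parity obstruction is a variant of [BG1, Proposition 3.3] and is also implicit in [A1, BGV]. Lemma 2 is a form of the familiar Iwahori–Hecke criterion for supersingularity (compare [V]). The rescaling is analogous to the use of overconvergence radius $1/2$ in [L].

## 2. Notation and quoted results

Put $G=\mathrm{GL}_2(\mathbb Q_p)$ and $K=\mathrm{GL}_2(\mathbb Z_p)$, and let $Z$ be the centre of $G$. Let $I\subset K$ be the subgroup of matrices that are lower triangular modulo $p$. Put
$$w=\begin{pmatrix}0&p\\1&0\end{pmatrix},\qquad d=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.$$
The element $w$ normalises $I$.

The group $K$ acts on the space $\mathrm{Sym}^m$ of homogeneous polynomials of degree $m$ by $(gf)(x,y)=f((x,y)g)$. We let $p\in Z$ act trivially. The compact induction $\mathrm{ind}_{KZ}^G\mathrm{Sym}^m$ is spanned by symbols $[g,f]$, with $g'[g,f]=[g'g,f]$ and $[g\kappa,f]=[g,\kappa f]$ for $\kappa\in KZ$. Its Hecke operator is given by
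$$T[1,f]=\sum_{g\in K/I}\Big[g\begin{pmatrix}p&0\\0&1\end{pmatrix},\ (g^{-1}f)(x,py)\Big].$$
Each term depends only on the coset $gI$, and the standard coset representatives give the formula of [BG1, §4]. Writing $f_i$ for the coefficient of $x^{m-i}y^i$ in $f$, we get
$$T[1,f]=\sum_{g\in K/I}\ \sum_{i=0}^m p^i\,(g^{-1}f)_i\; gw\,[1,x^iy^{m-i}].\tag{1}$$

Let $E/\mathbb Q_p$ be a finite extension containing $a$ and $\sqrt p$, with ring of integers $\mathcal O$ and uniformiser $\varpi$. Put
$$\Pi=(\mathrm{ind}_{KZ}^G\mathrm{Sym}^rE^2)/(T-a),$$
and let $\Theta_0$ be the image of $\mathrm{ind}_{KZ}^G\mathrm{Sym}^r\mathcal O^2$ in $\Pi$.

The irreducible smooth $\mathbb F$-representations of $K$ are the $\sigma_\nu\otimes\det^s$, where $\sigma_\nu=\mathrm{Sym}^\nu\mathbb F^2$ and $0\le\nu\le p-1$. Each has a unique $I$-stable line, spanned by $y^\nu$. For $\lambda\in\mathbb F$ and a smooth character $\chi:\mathbb Q_p^\times\to\mathbb F^\times$, put
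$$\pi(\nu,\lambda,\chi)=\big((\mathrm{ind}_{KZ}^G\sigma_\nu)/(T-\lambda)\big)\otimes(\chi\circ\det).$$
These representations have finite length. Let $\omega$ be the character of $\mathbb Q_p^\times$ that sends $p$ to $1$ and is reduction modulo $p$ on $\mathbb Z_p^\times$.

We quote four standard results, all of which are also inputs to [A1].

**(A)** [BLZ] If $v(a)>\lfloor r/(p-1)\rfloor$, then $\overline V_{r+2,a}\cong\overline V_{r+2,0}$. This representation is irreducible if $p+1\nmid r+1$.

**(B)** (Breuil, Berger–Breuil, Berger; see [BG1, Theorem 2.2].) Suppose that the roots of $X^2-aX+p^{r+1}$ do not have ratio $1$ or $p^{\pm1}$, and that $\overline V_{r+2,a}$ is reducible. Then $\Theta_0\otimes_{\mathcal O}\mathbb F$ has finite length, and it has the same Jordan–Hölder factors as
$$\pi(\nu,\lambda,\chi)\oplus\pi(\nu',\lambda^{-1},\chi\omega^{\nu+1})\tag{2}$$
for some $\nu,\nu',\chi$ and some $\lambda\neq0$.

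**(C)** [BG1, Lemma 3.1] If $\lambda_1\ne0$, and $\pi(\nu_1,\lambda_1,\chi_1)$ and $\pi(\nu_2,\lambda_2,\chi_2)$ have a common Jordan–Hölder factor, then $\lambda_2\neq0$ and $\chi_1/\chi_2$ is unramified.

**(D)** [BG1, Lemma 3.2, after twisting] Every Jordan–Hölder factor of a finite length quotient of $\mathrm{ind}_{KZ}^G(\sigma_\nu\otimes\det^s)$ is a subquotient of $\pi(\nu,\lambda,\omega^s)$ for some $\lambda$.

**Standing assumption.** From now on $r$ is even, $v(a)\notin\mathbb Z$, and $\overline V_{r+2,a}$ is *reducible*. We shall reach a contradiction when $v(a)<3$.

Since $r+1$ is odd, (A) gives $v(a)\le r/(p-1)\le r/2$. As $v(a)\notin\mathbb Z$, we have $r>2v(a)$. The roots of $X^2-aX+p^{r+1}$ therefore have valuations differing by more than $1$, so (B) applies.

## 3. The basic identity

### The lattice

For $0\le j\le r$ put
$$e_j=p^{j/2}\,[1,x^jy^{r-j}]\in\Pi .$$
Let $\Theta$ be the $\mathcal O[G]$-module generated by the $e_j$. Put $\overline\Theta=\Theta\otimes_{\mathcal O}\mathbb F$, and use a bar to denote images in $\overline\Theta$.

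We have $p^{r/2}\Theta_0\subset\Theta\subset\Theta_0$, so $\overline\Theta$ also has finite length, with the Jordan–Hölder factors of (2). This is the usual Brauer–Nesbitt argument. Consecutive terms of the chain $\Theta+\varpi^i\Theta_0$ satisfy $\varpi L\subset L'\subset L$, and then $L/\varpi L$ and $L'/\varpi L'$ are both built from $L/L'$ and $L'/\varpi L$.

An element $\begin{pmatrix}\alpha&p\beta\\ \gamma&\delta\end{pmatrix}$ of $I$ acts on $x'=\sqrt p\,x$ and $y$ by
$$x'\mapsto \alpha x'+\sqrt p\,\gamma y,\qquad y\mapsto \sqrt p\,\beta x'+\delta y .$$
Hence **each $\bar e_j$ is an $I$-eigenvector**. (We allow eigenvectors to be zero.)

### The torus

Fix a non-square $D\in\mathbb Z_p^\times$. Let $C\subset K$ be the cyclic group of matrices
$$g=\begin{pmatrix}\alpha&\beta\\ D\beta&\alpha\end{pmatrix}\quad\text{with}\quad \zeta=\alpha+\beta\sqrt D\in\mu_{p^2-1}.$$
It contains the scalars $\mu_{p-1}$, and $C/\mu_{p-1}$ acts simply transitively on $K/I=\mathbb P^1(\mathbb F_p)$.

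The element $g$ multiplies $z=x+\sqrt D\,y$ by $\zeta$, and $z'=x-\sqrt D\,y$ by $\zeta^p$. So it multiplies $Q=zz'=x^2-Dy^2$ by $\det g=\zeta^{p+1}$.

The numbers $4,6,\dots,2p$ represent the even classes modulo $2(p-1)$. Exactly two of them are congruent to $r$ modulo $p-1$. Let $\mathcal N$ be this set of two numbers. For $n\in\mathcal N$ put
$$S_n=\sum_{g\in C/\mu_{p-1}}(\det g)^{-n/2}\,g .$$
This operator is defined on every $\mathbb Z_p[K]$-module on which each scalar $\zeta\in\mu_{p-1}$ acts by $\zeta^r$. It is $p+1$ times the projector onto the $\det^{n/2}$-eigenspace of $C$. In particular, the functor $W\mapsto S_nW$ is exact. Since $d$ normalises $C$, the operator $S_n$ commutes with $d$.

### The identity

Fix $n\in\mathcal N$. Define $M_{ij}\in\mathbb Z_p$ and $X_j,Y_j\in\Theta$, all depending on $n$, by
$$S_n(x^jy^{r-j})=\sum_{i=0}^r M_{ij}\,x^{r-i}y^i,\qquad X_j=S_ne_j,\qquad Y_j=S_nwe_j .$$
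Since $S_n$ commutes with $d$ and $r$ is even, $M_{ij}=0$ unless $i\equiv j\pmod 2$.

Apply (1) to $f=p^{j/2}S_n(x^jy^{r-j})$, choosing the coset representatives in $C$. For $g\in C$ we have $g^{-1}f=(\det g)^{-n/2}f$. Since $T[1,f]=a[1,f]$ in $\Pi$, we obtain
$$\boxed{\,aX_j=\sum_{i\equiv j\ (\mathrm{mod}\ 2)}p^{(i+j)/2}\,M_{ij}\,Y_i\, }\tag{3}$$

## 4. Two lemmas in characteristic $p$

Write $\langle K\xi\rangle$ for the $K$-representation generated by $\xi\in\overline\Theta$. We use two observations.

**(a)** If $\xi$ is an $I$-eigenvector, then $\langle K\xi\rangle$ is spanned by $C\xi$, because $K=CI$. Hence $S_n\langle K\xi\rangle=\mathbb F\,S_n\xi$.

**(b)** Let $\sigma=\sigma_\nu\otimes\det^s$ be an irreducible $K$-subquotient of $\overline\Theta$. The action of the scalars gives $\nu+2s\equiv r\pmod{p-1}$, so $\nu$ is even. The group $C$ acts on the nonzero vector $Q^{\nu/2}\in\sigma$ by $\det^{\nu/2+s}$. So this vector lies in $S_n\sigma$ for some $n\in\mathcal N$. The element $d$ acts on it by $(-1)^s$.

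**Lemma 1.** *There is an odd $j$ with $\bar e_j\ne0$.*

*Proof.* Suppose not. Then $\overline\Theta$ is generated under $G$ by the finite-dimensional space $W=\sum_{j\text{ even}}\langle K\bar e_j\rangle$. By (a), $d$ acts trivially on $S_nW$ for both $n\in\mathcal N$. By (b) and exactness, every Jordan–Hölder factor $\sigma_\nu\otimes\det^s$ of $W$ has $s$ even.

A composition series of $W$ generates a filtration of $\overline\Theta$ whose graded pieces are quotients of the corresponding representations $\mathrm{ind}_{KZ}^G(\sigma_\nu\otimes\det^s)$. By (D) and (C), both characters $\chi$ and $\chi\omega^{\nu+1}$ in (2) therefore take the value $1$ at $-1$. So the integer $\nu$ in (2) is odd.

But $-1\in Z$ acts on $\pi(\nu,\lambda,\chi)$ by $(-1)^\nu$, and on $\overline\Theta$ by $(-1)^r=1$. This is a contradiction. ∎

**Lemma 2.** *Let $\xi\in\overline\Theta$ be an $I$-eigenvector. Suppose that, for each $n\in\mathcal N$, at least one of $S_n\xi$ and $S_nw\xi$ is zero. Then $\xi=0$.*

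*Proof.* Suppose $\xi\neq0$. By (a), (b) and exactness, the length of $\langle K\xi\rangle$ is at most the number of $n\in\mathcal N$ with $S_n\xi\ne0$. The same holds for the $I$-eigenvector $w\xi$.

Both lengths are at least one. By hypothesis there is therefore exactly one $n$ with $S_n\xi\neq0$ and exactly one with $S_nw\xi\neq0$, and they are different. Thus $\langle K\xi\rangle$ and $\langle Kw\xi\rangle$ are irreducible and not isomorphic.

Identify $\langle K\xi\rangle$ with some $\sigma=\sigma_\nu\otimes\det^s$, so that $\xi=y^\nu$. Frobenius reciprocity gives a nonzero $G$-map
$$\phi:\ (\mathrm{ind}_{KZ}^G\sigma_\nu)\otimes(\omega^s\circ\det)\cong\mathrm{ind}_{KZ}^G\sigma\longrightarrow\overline\Theta .$$
In characteristic $p$, only the terms with $i=0$ survive in (1). Hence the $K$-map $f\mapsto\phi(T[1,f])$ sends $\sigma$ into $\langle Kw\xi\rangle$, and so it is zero.

Thus $\phi$ factors through $\pi(\nu,0,\omega^s)$, which therefore shares a Jordan–Hölder factor with (2). This contradicts (C). ∎

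Call an index $j$ **null for $n$** if $\overline X_j=0$ or $\overline Y_j=0$. By Lemma 2,
$$j\text{ is null for both }n\in\mathcal N\quad\Longrightarrow\quad\bar e_j=0.\tag{4}$$
We will use (4) to show that $\bar e_j=0$ for all odd $j$, contradicting Lemma 1.

The hypothesis $v(a)\notin\mathbb Z$ enters as follows. Suppose that $aX\equiv\gamma Y\pmod{p^N\Theta}$, where $X,Y\in\Theta$, $\gamma\in\mathbb Z_p$ and $N>v(a)$. Then $v(\gamma)\neq v(a)$. Dividing by $a$ or by $\gamma$ gives
$$\overline X=0\ \text{ if } v(\gamma)>v(a),\qquad\qquad \overline Y=0\ \text{ if }v(\gamma)<v(a).\tag{5}$$

## 5. Proof of the Theorem for $v(a)<2$

Let $n\in\mathcal N$. For odd $j\ge3$, identity (3) gives $aX_j\in p^2\Theta$. For $j=1$ it gives $aX_1\equiv pM_{11}Y_1\pmod{p^2\Theta}$.

By (5), every odd $j$ is null for both $n$. By (4), $\bar e_j=0$ for all odd $j$. This contradicts Lemma 1. ∎

## 6. Three matrix entries

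For $2<v(a)<3$ we need some information about
$$u=M_{11},\qquad b=M_{13},\qquad c=M_{31}.$$

**Lemma 3.** *Let $r\ge6$.*

1. *For each $n\in\mathcal N$, we have $6c=(r-1)(r-2)\,b$.*
2. *For each $n\in\mathcal N$, if $p^2\mid u$ then $b\equiv c\pmod p$.*
3. *If $p=3$, then $u$ is a unit for at least one $n\in\mathcal N$.*

*Proof.* We fix $n$, let the degree $m=n+l(p-1)\ge4$ vary with $l\in\mathbb Z$, and interpolate from $l=-1,0,1$.

*Step 1: dependence on $l$.* For $g\in C$ we have
$$g(x^jy^{m-j})=(\alpha x+D\beta y)^j(\beta x+\alpha y)^{m-j}.$$
Let $\sum'$ denote a sum over the nontrivial cosets in $C/\mu_{p-1}$. In degree $m$, these cosets contribute the following amounts to $M_{11}$, $M_{13}$ and $M_{31}$:
$$\begin{aligned}
u(l)&=\sum\nolimits'(\det g)^{-n/2}\,\big(D\beta^{m}+(m-1)\alpha^2\beta^{m-2}\big),\\
b(l)&=\sum\nolimits'(\det g)^{-n/2}\,\big(3D\alpha^2\beta^{m-2}+(m-3)\alpha^4\beta^{m-4}\big),\\
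c(l)&=\sum\nolimits'(\det g)^{-n/2}\,\Big(\tbinom{m-1}{2}D\alpha^2\beta^{m-2}+\tbinom{m-1}{3}\alpha^4\beta^{m-4}\Big).
\end{aligned}$$
The trivial coset contributes nothing to these entries unless $m=4$, when it adds $1$ to both $M_{13}$ and $M_{31}$. Comparing terms gives $6c(l)=(m-1)(m-2)\,b(l)$, which proves part 1.

In these sums $\beta$ is a unit. Writing $\beta^{p-1}=1+p\tau$, we have $\beta^{l(p-1)}\equiv1+p\tau l\pmod{p^2}$. Hence $u(l)$, $b(l)$ and $6c(l)$ are congruent modulo $p^2$ to polynomials in $l$ with coefficients in $\mathbb Z_p$. More precisely, there are $A_0,A_1,A_2\in\mathbb Z_p$ with
$$u(l)\equiv A_0+A_1l+pA_2l^2\pmod{p^2}.\tag{6}$$

*Step 2: small degrees.* After extending scalars, $\mathrm{Sym}^m$ has the basis
$$f^{(h)}=z^{m/2+h}(z')^{m/2-h},\qquad |h|\le m/2 .$$
The group $C$ acts on $f^{(h)}$ by $\zeta^{(p+1)m/2-(p-1)h}$. So $S_nf^{(h)}=(p+1)f^{(h)}$ if
$$h\equiv l\,\tfrac{p+1}{2}\pmod{p+1},$$
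and $S_nf^{(h)}=0$ otherwise. Call $n$ *special* if $p+3\le n\le 2p-2$. This can happen only when $p\geq5$.

- If $l=0$, then $m\le 2p$, so only $f^{(0)}=Q^{m/2}$ survives. It contains no odd power of $y$, so all three entries vanish. Thus $u(0)=0$ and $b(0)=c(0)$.

- If $l=-1$ and $n$ is special, then $4\le m\le p-1$, so nothing survives. Thus $u(-1)=0$ and $b(-1)=c(-1)$.

- If $l=1$, then $p+3\le m\le 3p-1$, so exactly the two vectors with $h=\pm(p+1)/2$ survive.

We now compute $u(1)$. Up to a unit, $xy^{m-1}$ equals
$$(z+z')(z-z')^{m-1}=\frac1m\,(z\partial_z-z'\partial_{z'})(z-z')^m=\sum_h(-1)^{m/2-h}\,\frac{2h}{m}\binom{m}{m/2+h}f^{(h)} .$$
The coefficient of $x^{m-1}y$ in $f^{(h)}$ is $2h\sqrt D$. So the two surviving terms contribute equally, and up to a unit $u(1)$ equals
$$\frac1m\binom{m}{(m+p+1)/2}=\frac{(n+p-2)!}{(n/2-1)!\,(n/2+p)!}.$$
The numerator on the right has valuation $1$ if $n\le p+1$, and $2$ otherwise. The denominator has valuation $1$ if $n<2p$, and $2$ if $n=2p$. Therefore $v(u(1))=1$ if $n$ is special, and $u(1)$ is a unit otherwise.

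*Step 3: interpolation.* Since $u(0)=0$, we may take $A_0=0$ in (6).

Suppose $n$ is not special. Then $A_1$ is a unit, so modulo $p^2$ the number $u(l)$ is $l$ times a unit. If $p^2\mid u(l)$, then $p^2\mid l$. Hence $b(l)\equiv b(0)$ and $6c(l)\equiv6c(0)$ modulo $p^2$. Since $v(6)\le1$ and $b(0)=c(0)$, we get $b(l)\equiv c(l)\pmod p$.

Suppose $n$ is special, so that $p\ge5$. From $u(-1)=0$ we get $u(l)\equiv pA_2\,l(l+1)\pmod{p^2}$. Since $v(u(1))=1$, the coefficient $A_2$ is a unit. If $p^2\mid u(l)$, then $l\equiv l_0\pmod p$ for some $l_0\in\{0,-1\}$. Hence $b(l)\equiv b(l_0)=c(l_0)\equiv c(l)\pmod p$. This proves part 2.

Finally, let $p=3$. Then $\mathcal N=\{4,6\}$, and neither element is special. The values of $l$ giving $m=r$ are the consecutive integers $(r-4)/2$ and $(r-6)/2$. At least one is prime to $3$, and the corresponding $u$ is a unit. This proves part 3. ∎

## 7. Proof of the Theorem for $2<v(a)<3$

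Since $r>2v(a)$, we have $r\ge6$.

For odd $j\ge5$, identity (3) gives $aX_j\in p^3\Theta$. So $\overline X_j=0$ for both $n$, and $\bar e_j=0$ by (4). It remains to show that $\bar e_1=\bar e_3=0$.

For each $n\in\mathcal N$, identity (3) gives
$$aX_1\equiv pu\,Y_1+p^2c\,Y_3\pmod{p^3\Theta},\tag{7}$$
$$aX_3\equiv p^2b\,Y_1\pmod{p^3\Theta}.\tag{8}$$

**If $u$ is a unit,** then (7) gives $Y_1\in p\Theta$, and (8) then gives $\overline X_3=0$. So the indices $1$ and $3$ are both null for $n$.

**If $p\mid u$,** then dividing (7) by $p^2$ and reducing gives
$$\overline{(u/p)}\;\overline Y_1+\bar c\,\overline Y_3=0.\tag{9}$$
There are four possibilities for $b$ and $c$. In the last two, Lemma 3(2) shows that $u/p$ is a unit.

- **(i) Both $b$ and $c$ are divisible by $p$.** By (5), applied to (7) and (8), the indices $1$ and $3$ are both null.

- **(ii) Both are units.** Then $\overline Y_1=0$ by (8), and $\overline Y_3=0$ by (9). Again both indices are null.

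- **(iii) Only $b$ is a unit.** Then $\overline Y_1=0$ by (8), so $1$ is null. Eliminating $Y_1$ from (7) and (8) gives $a\big(X_3-(pb/u)X_1\big)\in p^3\Theta$. Thus $\overline X_3\in\mathbb F\,\overline X_1$, so $3$ is null provided that $\bar e_1=0$.

- **(iv) Only $c$ is a unit.** Then $\overline X_3=0$ by (8), so $3$ is null. By (9) we have $\overline Y_1\in\mathbb F\,\overline Y_3$, so $1$ is null provided that $\bar e_3=0$.

Suppose first that (iv) occurs for neither $n$. Then $1$ is null for both $n$, so $\bar e_1=0$ by (4). It follows that $3$ is null for both $n$, so $\bar e_3=0$.

Now suppose that (iv) occurs for some $n$. By Lemma 3(1), $p=3$. By Lemma 3(3), $u$ is a unit for the other element of $\mathcal N$. Thus $3$ is null for both $n$, so $\bar e_3=0$. It follows that $1$ is null for both $n$, so $\bar e_1=0$.

In either case $\bar e_j=0$ for all odd $j$. This contradicts Lemma 1 and completes the proof of the Theorem. ∎

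## References

[A1] B. Arsovski, *Reduction modulo $p$ of two-dimensional crystalline representations of $G_{\mathbb Q_p}$ of slope less than three*, arXiv:1503.08309.

[A2] B. Arsovski, *On the reductions of certain two-dimensional crystalline representations*, Doc. Math. 26 (2021), 1929–1979.

[BLZ] L. Berger, H. Li and H. J. Zhu, *Construction of some families of 2-dimensional crystalline representations*, Math. Ann. 329 (2004), 365–377.

[BhG] S. Bhattacharya and E. Ghate, *Reductions of Galois representations for slopes in $(1,2)$*, Doc. Math. 20 (2015); arXiv:1504.00148.

[BGV] S. Bhattacharya, E. Ghate and R. Vangala, *Reductions of crystalline representations of fractional slope $<p-1$*, arXiv:2607.00930.

[BG1] K. Buzzard and T. Gee, *Explicit reduction modulo $p$ of certain two-dimensional crystalline representations*, Int. Math. Res. Not. (2009); arXiv:0804.1164.

[BG2] K. Buzzard and T. Gee, *Slopes of modular forms*, in: Families of Automorphic Forms and the Trace Formula, Springer, 2016.

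[LTXZ] R. Liu, N. X. Truong, L. Xiao and B. Zhao, *Slopes of modular forms and geometry of eigencurves*, arXiv:2302.07697.

[L] D. Loeffler, *Spectral expansions of overconvergent modular functions*, Int. Math. Res. Not. (2007).

[NP] E. Nagel and A. Pande, *Reductions of modular Galois representations of slope $(2,3)$*, arXiv:1801.08820.

[V] M.-F. Vignéras, *Representations modulo $p$ of the $p$-adic group $\mathrm{GL}(2,F)$*, Compos. Math. 140 (2004), 333–358.

[W] L. Wang, *The local and global ghost theorems in the non-generic case*, arXiv:2609.16714.
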